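# Radau IIA Methods and Their Adjoints Converge for Structurally Regular DAEs of Every Index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $s$-stage Radau IIA method, applied without index reduction or projection, converges for nonlinear differential-algebraic equations (DAEs) of any index $\nu$. The hypotheses are that Pryce's structural analysis succeeds and that $s\ge\nu-1$. We give the order of every component, recovering the classical orders for Hessenberg systems of index 2 and 3. The proof combines a discrete product rule with the adjoint system. We then show that the associated presymplectic integrator computes gradients to the same order as the cost, and we determine the order of its adjoint variables, which can diverge while the gradient converges. Examples show that the condition on $s$ and the orders for general nonlinear systems are sharp. Finally, we prove that direct transcription by Radau collocation converges for optimal control problems constrained by such DAEs.

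## 1. Introduction

### 1.1. Adjoint Methods for Higher-Index DAEs

The gradient of a cost subject to a DAE is commonly computed by transposing the linearization of a Runge–Kutta scheme. Tran and Leok [19] identified the transposed scheme as a presymplectic variational integrator. For index 1 they extended a result of Sanz-Serna [16] by showing that it commutes with elimination of the algebraic variables, and they deduced its order. For higher index they reduce the index first, or suggest adjoining the hidden constraints. This leaves open whether the integrator can be applied to a higher-index DAE as it stands.

The difficulty begins with the forward scheme. Hairer, Lubich and Roche [8] and Jay [10] obtained sharp orders for Hessenberg systems of index at most 3. Gear and Petzold [6] showed that direct discretization can fail for solvable linear problems. At arbitrary index one therefore usually differentiates the equations [14, 15], projects [1], or overdetermines the collocation conditions [9]. The closest convergence results we know at arbitrary index are those of Shiri [17] and of Shiri, Shahmorad and Hojjati [18], which concern collocation for integral-algebraic equations in Hessenberg form.

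Less is known about adjoints and optimal control. Cao, Li, Petzold and Serban [4] treat continuous adjoints up to Hessenberg index 2. Convergence of discretized control problems is known for Runge–Kutta methods applied to ODEs [7] and index 1 DAEs [12], and for the implicit Euler method at index 2 [13]. Direct transcription is nevertheless used at higher index [3, 11]. We know of no convergence theorem for Radau transcription in that range.

### 1.2. Structural Regularity

Consider the DAE $\dot q=f(t,q,u)$, $0=\phi(t,q,u)$. With $x=(q,u)$, $g=(f,\phi)$ and $E=\operatorname{diag}(I,0)$, it reads

$$E\dot x=g(t,x).\tag{1.1}$$

We assume that $g$ is smooth and fix a smooth solution $x$ on $[0,T]$. An index $i$ is *differential* if $x_i$ is a component of $q$.

**Definition 1.1.** The DAE is *structurally regular of index $\nu\ge2$* along $x$ if there are nonnegative integers $c_i$ and $d_j$, the *offsets* of the equations and variables, with the following properties.

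- **(S1)** The function $g_i$ does not depend on $x_j$ when $d_j<c_i$, and $d_i\ge c_i+1$ for differential $i$.
- **(S2)** The following matrix is invertible at each point of the solution:
$$S_{ij}=\begin{cases}1,& i=j\text{ is differential and }d_i=c_i+1,\\ -\partial g_i/\partial x_j,& d_j=c_i,\\ 0,&\text{otherwise.}\end{cases}$$
- **(S3)** We have $c_i\le\nu-1$ for all $i$, and $c_i\le\nu-2$ for differential $i$.

Conditions (S1) and (S2) say that Pryce's structural analysis [15] succeeds, and (S3) only fixes the meaning of $\nu$. No column of $S$ vanishes, so $d_j\le\nu-1$. ODEs and index 1 systems are included with $\nu=2$.

**Example 1.1.** A Hessenberg system of index $\nu$ has the form
$$\dot q^k=f^k(t,q^1,\dots,q^{k+1})\quad(1\le k<\nu),\qquad 0=\phi(t,q^1),$$
where $q^\nu=u$ and $\phi_{q^1}f^1_{q^2}\cdots f^{\nu-1}_{u}$ is invertible. It satisfies the definition with offset $\nu-k$ for $q^k$, offset $\nu-1-k$ for $f^k$, and offset $\nu-1$ for $\phi$.

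**Remark 1.1.** Fully implicit systems $F(t,y,\dot y)=0$ for which Pryce's analysis succeeds are also covered. For each differentiated $y_j$, introduce a variable $u_j$ and the equation $\dot y_j=u_j$, and give both the offset $d_j-1$. The result satisfies (S1) and (S2), and the Radau IIA approximation of $y$ is unchanged.

### 1.3. Main Contributions

In Section 2 we study the continuous and discrete adjoint systems. The main observation is that the Radau differentiation operator obeys the product rule for derivatives up to order $s$, with a small remainder. Applying it $c_i$ times to equation $i$ therefore reproduces index reduction up to $O(h)$. This reduction is used only in the proofs, and the method never needs the offsets.

In Section 3 we apply this to the forward scheme, to sensitivity analysis and to optimal control. Obtaining superconvergence by duality is classical [2, 5], as is combining consistency with coercivity in optimal control [7]. The new ingredients are the estimates of Section 2, which make these arguments work at every index.

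### 1.4. Main Results

Let $s\ge\nu-1$ and set
$$r=s-\nu+2\ge1,\qquad \rho=2r.$$
If $g$ is affine in the variables with $d_j=0$, as it is for constrained mechanical systems, we may take $\rho=2r+1$ instead. Define
$$\omega(d)=\min(r+d,\rho)\quad(d\le\nu-2),\qquad \omega(\nu-1)=\min(\rho,2s-1).$$

A cost $J=C(q(T))+\int_0^TL\,dt$ has *depth* $m\in\{1,\dots,\nu-1\}$ if $C$ depends only on the $q_j$ with $d_j\ge m$, and $L$ depends only on those state components with $d_j\ge m-1$. Every cost has depth 1. On quasi-uniform meshes we prove the following orders.

| Quantity | Order | Theorem |
|---|---|---|
| $x_j$ at mesh points | $\omega(d_j)$ | 3.1 |
| Cost of depth $m$, and its gradient | $\omega(m)$ | 3.2 |
| Adjoint variable of equation $i$, outside boundedly many final steps | $r-c_i$ | 3.2 |
| Lipschitz optimal control, in $L^2$ | $1$ | 3.3 |
| Smooth optimal control, in $L^2$ | $\min(r,3/2)$, or $r$ at depth $\nu-1$ | 3.3 |

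For Hessenberg index 3, the first row gives the orders $s-1$, $s$ and $2s-2$, with $2s-1$ in place of $2s-2$ in the affine case. These are the orders of [8, 10]. For index 5 and seven stages, it gives $4,5,6,7$ and $8$, with $9$ in place of $8$ in the affine case.

## 2. Adjoint Systems

### 2.1. The Continuous Adjoint System

Let $B(t)=g_x(t,x(t))$ and $\mathcal Ay=E\dot y-By$. For $1\le\gamma\le\infty$, let $\mathcal Y^\gamma$ consist of all $y$ with $y_j\in W^{d_j,\gamma}(0,T)$ and $y_j^{(l)}(0)=0$ for $l<d_j$. We write $\partial^dy$ for the vector with entries $y_j^{(d_j)}$, and use $\partial^c$ in the same way.

By (S1) and the product rule,
$$\partial^{c_i}(\mathcal Ay)_i=\sum_jS_{ij}\,y_j^{(d_j)}+\sum_j\sum_{l<d_j}\Gamma_{ijl}\,y_j^{(l)}.\tag{2.1}$$
The coefficients involve derivatives of row $i$ of $B$ up to order $c_i$. In terms of $z=\partial^dy$, the right side is $Sz+\int_0^t\Gamma(t,t')z(t')\,dt'$ with a smooth kernel $\Gamma$. By (S2) this is a Volterra operator of the second kind. Hence $\partial^c\mathcal A:\mathcal Y^\gamma\to L^\gamma$ is an isomorphism.

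For $\tau\in(0,T]$ and smooth $\eta$, consider the functional
$$\ell(y)=\int_0^\tau\eta\cdot y\,dt+\sum_j\sum_{l<d_j}\alpha_{jl}\,y_j^{(l)}(\tau).$$
We say that $\ell$ has depth $m\ge1$ if $\alpha_{jl}=0$ for $l>d_j-m$ and $\eta_j=0$ for $d_j<m-1$. The derivative of a cost of depth $m$ is such a functional.

**Proposition 2.1.** *Let $\ell$ have depth $m$. There are smooth functions $\pi$ and $\xi=(p,\lambda)$ on $[0,\tau]$, and numbers $\mu_{ik}$ with $0\le k\le c_i-m$, such that for $y\in\mathcal Y^1$,*
$$\ell(y)=\int_0^\tau\pi\cdot\partial^c\mathcal Ay\,dt=\int_0^\tau\xi\cdot\mathcal Ay\,dt+\sum_{i,k}\mu_{ik}\,\partial^k(\mathcal Ay)_i(\tau).\tag{2.2}$$
*Moreover, $-E\dot\xi=B^T\xi+\eta$, and every smooth $y$ satisfies*
$$\sum_{j,l}\alpha_{jl}\,y_j^{(l)}(\tau)=E\xi(\tau)\cdot y(\tau)+\sum_{i,k}\mu_{ik}\,\partial^k(\mathcal Ay)_i(\tau).\tag{2.3}$$
*For fixed $\eta$ and $\alpha$, the $\mu_{ik}$ and the derivatives of $\xi$ are bounded uniformly in $\tau$.*

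*Proof.* Taylor's formula gives $\ell(y)=\int_0^\tau\beta\cdot z\,dt$. Here $\beta_j(t)$ is the sum of $\sum_l\alpha_{jl}(\tau-t)^{d_j-l-1}/(d_j-l-1)!$ and the $d_j$-fold integral of $\eta_j$ from $t$ to $\tau$. The depth condition gives $\beta=O((\tau-t)^{m-1})$. Let $\pi$ solve
$$S(t)^T\pi(t)+\int_t^\tau\Gamma(t',t)^T\pi(t')\,dt'=\beta(t).$$
Then $\pi$ is smooth, with bounds uniform in $\tau$, and the first equality in (2.2) holds. Gronwall's inequality gives $\pi=O((\tau-t)^{m-1})$.

Integration by parts gives the second equality, with
$$\xi_i=(-1)^{c_i}\pi_i^{(c_i)},\qquad \mu_{ik}=(-1)^{c_i-1-k}\pi_i^{(c_i-1-k)}(\tau).$$
These $\mu_{ik}$ vanish for $k>c_i-m$. Testing (2.2) with compactly supported $y$ gives the differential equation. Testing it with arbitrary derivatives at $\tau$ gives (2.3). ∎

**Remark 2.1.** When $\ell$ is the derivative of a cost, $\xi$ solves the augmented adjoint DAE of [19] with Hamiltonian $H=p\cdot f+\lambda\cdot\phi+L$. The $\mu_{ik}$ are impulses at the final time. They are absent at index 1, where all $c_i$ vanish.

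### 2.2. A Discrete Product Rule

Let $0=t_0<\dots<t_N=T$ be a mesh whose steps satisfy $h/\kappa\le h_n\le h$ for a fixed $\kappa$. Continue it with step $h$ to negative times, and extend $x$ and $g$ smoothly. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on the problem, $s$ and $\kappa$.

Let $0<\zeta_1<\dots<\zeta_s=1$ be the Radau nodes and $b_\sigma>0$ their weights. The quadrature is exact in degree $2s-2$. A *grid function* $V$ has values at the points $t_{n\sigma}=t_{n-1}+\zeta_\sigma h_n$, and it is *causal* if it vanishes for $t\le0$. We identify functions of $t$ with their samples.

On step $n$, let $\widehat V$ be the interpolant of degree $s-1$ at the points $t_{n\sigma}$. Let $\widetilde V$ be the interpolant of degree $s$ at these points and $t_{n-1}$. Define $DV$ by sampling $\widetilde V'$. The Radau IIA method is
$$E\,DX=g(t,X)\quad\text{on steps }1,\dots,N,\qquad X(0)=x(0).\tag{2.4}$$
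Only $q(0)$ enters these equations. We write $X=(Q,U)$.

At grid points $t>t_a$ we have
$$V(t)=V(t_a)+\int_{t_a}^t\widehat{DV}\,dt'.\tag{2.5}$$
The operator $D$ involves only the current and preceding step, has size $O(h^{-1})$, and is exact on polynomials of degree at most $s$. Taylor expansion therefore gives
$$D^l\psi=\psi^{(l)}+O(h^{k+1-l})\qquad(\psi\in W^{k+1,\infty},\ l\le k\le s).\tag{2.6}$$

Let $|V|_{k,n}$ be the maximum of $|D^lV|$ over $0\le l\le k$ and over steps $n-K,\dots,n$, and put $|V|_{-1,n}=0$. The integer $K$ depends only on $s$ and may increase from one occurrence to the next. With this convention, $h|V|_{k,n}\lesssim|V|_{k-1,n}$ for $k\ge1$.

**Proposition 2.2.** *(a) If $k,a\ge0$ and $k+a\le s$, then on step $n$,*
$$\Big|D^k(VV')-\sum_{l=0}^k\binom kl D^{k-l}V\,D^lV'\Big|\lesssim h^{a+1}|V|_{k+a,n}|V'|_{k+a,n}.$$
*(b) If $k\le s$, $\psi$ is smooth and $|V|_{k,n}\lesssim1$, then $|\psi(t,V)|_{k,n}\lesssim1$.*

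*Proof.* See Appendix A. ∎

Taking $a=0$ gives, for $k\le s$,
$$|VV'|_{k,n}\lesssim|V|_{k,n}|V'|_{k,n},\qquad |D^k(VV')-VD^kV'|\lesssim|V|_{k,n}|V'|_{k-1,n}.\tag{2.7}$$

### 2.3. Stability

From now on $s\ge\nu-1$, so that $c_i,d_j\le s$. Put
$$\langle V,V'\rangle=\sum_{n=1}^N\sum_\sigma h_nb_\sigma\,V(t_{n\sigma})\cdot V'(t_{n\sigma})=\int_0^T\widehat V\cdot\widehat{V'}\,dt,$$
and let $\|\cdot\|_\gamma$ be the discrete $L^\gamma$ norm with the same weights. For causal $Y$ and $G$, define
$$\|Y\|_{d,\gamma}=\sum_j\|D^{d_j}Y_j\|_\gamma,\qquad\|G\|_{c,\gamma}=\sum_i\|D^{c_i}G_i\|_\gamma.$$
We use $D^d$ and $D^c$ like $\partial^d$ and $\partial^c$. If $Z_n$ is the maximum of $|D^dY|$ on step $n$, then (2.5) gives
$$|Y_j|_{d_j-1,n}+h|Y_j|_{d_j,n}\lesssim h\sum_{n'\le n}Z_{n'}\lesssim\|Y\|_{d,1}.\tag{2.8}$$
The linearized scheme is $\mathcal A_h(X)Y=E\,DY-g_x(t,X)Y$. We abbreviate $\mathcal A_h=\mathcal A_h(x)$.

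**Proposition 2.3.** *There is an $\varepsilon_0>0$ such that the following holds for small $h$. If $e,e'$ are causal with $\|e\|_{d,\infty},\|e'\|_{d,\infty}\le\varepsilon_0$, then for all causal $Y$ and $1\le\gamma\le\infty$,*
$$\|(\mathcal A_h(x+e)-\mathcal A_h(x+e'))Y\|_{c,\gamma}\lesssim\|e-e'\|_{d,\infty}\|Y\|_{d,\gamma},\tag{2.9}$$
$$\|Y\|_{d,\gamma}\lesssim\|\mathcal A_h(x+e)Y\|_{c,\gamma}.\tag{2.10}$$
*In particular, $\mathcal A_h(x+e)$ is invertible.*

*Proof.* Row $i$ involves only variables with $d_j\ge c_i$. Write the difference of its coefficients as an integral of second derivatives of $g_i$. Proposition 2.2(b) and (2.7) then give
$$|g_{i,x}(t,x+e)-g_{i,x}(t,x+e')|_{c_i,n}\lesssim\sum_j|e_j-e_j'|_{d_j,n}.\tag{2.11}$$
Another application of (2.7) proves (2.9).

By Proposition 2.2(a) and (2.6), on step $n$,
$$D^{c_i}(\mathcal A_hY)_i=\sum_jS_{ij}D^{d_j}Y_j+\sum_j\sum_{l<d_j}\Gamma_{ijl}D^lY_j+O\Big(h\sum_j|Y_j|_{d_j,n}\Big),\tag{2.12}$$
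with the same coefficients as in (2.1). Let $G_n$ be the maximum of $|D^c\mathcal A_hY|$ on step $n$. Inverting $S$ and using (2.8) gives
$$Z_n\lesssim G_n+h\sum_{n'\le n}Z_{n'}.$$
For small $h$, the discrete Gronwall inequality gives $Z_n\lesssim G_n+h\sum_{n'\le n}G_{n'}$. This proves (2.10) for $e=0$. The general case follows from (2.9) when $\varepsilon_0$ is small. ∎

### 2.4. The Discrete Adjoint Identity

Let $\ell$ have depth $m$, with $\tau=t_n$. In this subsection, pairings are restricted to $[0,\tau]$. Define a functional $\ell_h$ and a grid function $\xi_h$ by requiring, for causal $Y$ and $G$,
$$\ell_h(Y)=\langle\eta,Y\rangle+\sum_{j,l}\alpha_{jl}D^lY_j(\tau),\qquad\langle\xi_h,G\rangle=\langle\xi,G\rangle+\sum_{i,k}\mu_{ik}D^kG_i(\tau).$$
Then $\xi_h=\xi$ outside the last $K$ steps. Since $k<c_i$, we also have $|\langle\xi_h,G\rangle|\lesssim\|G\|_{c,1}$.

**Proposition 2.4.** *For causal $Y$ and $0\le a\le r$,*
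$$|\ell_h(Y)-\langle\xi_h,\mathcal A_hY\rangle|\lesssim h^s\|Y\|_{d,1}+h^{a+1}\sum_{j:\,d_j>m}|Y_j|_{d_j-m+a,n}.$$
*The last sum is empty when $m=\nu-1$.*

*Proof.* Let $Y_q$ denote the differential components of $Y$. On each step, $\widetilde Y_q$ has degree at most $s$, and $|\widetilde Y_q^{(l)}|\lesssim h^{1-l}\max|DY_q|$ for $1\le l\le s$. The quadrature error for $(p\cdot\widetilde Y_q)'$ on that step is therefore
$$O\big(h^{2s}\max|\widetilde Y_q|+h^{s+1}\max|DY_q|\big).$$
Summing over the steps gives
$$\langle p,DY_q\rangle+\langle\dot p,Y_q\rangle=p(\tau)\cdot Y_q(\tau)+O(h^s\|Y\|_{d,1}).$$
The equation for $\xi$ turns this into
$$\langle\xi,\mathcal A_hY\rangle=\langle\eta,Y\rangle+E\xi(\tau)\cdot Y(\tau)+O(h^s\|Y\|_{d,1}).$$

Now apply (2.3) to a polynomial $y$ with $y_j^{(l)}(\tau)=D^lY_j(\tau)$ for $l\le d_j$. It remains to compare $D^k(B_{ij}Y_j)(\tau)$ with $\partial^k(B_{ij}y_j)(\tau)$. They agree for $k=0$. Otherwise $B_{ij}\not\equiv0$ forces $1\le k\le c_i-m\le d_j-m$. Also $k+a\le\nu-2+r=s$. Proposition 2.2(a) and (2.6) bound the difference by a constant times $h^{a+1}|Y_j|_{k+a,n}$. ∎

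## 3. Applications

### 3.1. Convergence of Radau IIA Methods

**Theorem 3.1.** *Let (1.1) be structurally regular of index $\nu$ along $x$, and let $s\ge\nu-1$. There is an $\varepsilon_0>0$ such that, for small $h$, the scheme (2.4) has exactly one solution with $\|X-x\|_{d,\infty}\le\varepsilon_0$. It satisfies*
$$\|X-x\|_{d,\infty}\lesssim h^r,\qquad\max_n|X_j(t_n)-x_j(t_n)|\lesssim h^{\omega(d_j)}.$$
*For $d_j\le\nu-2$, the second estimate holds at all grid points.*

*Proof.* **The defect.** Let $\delta=E(Dx-\dot x)$ on steps $1,\dots,N$, extended causally. Then $\delta=O(h^s)$, so $D^k\delta=O(h^{s-k})$. Only differential equations have a defect, and (S3) gives $\|\delta\|_{c,\infty}\lesssim h^r$.

For smooth $\psi$, the function $(\psi\cdot E(\widetilde x-x))'$ has integral zero on each step and equals $\psi\cdot\delta$ at the nodes. Its derivatives are bounded uniformly in $h$. Its quadrature error is therefore $O(h^{2s})$ per step, and
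$$|\langle\psi,\delta\rangle_{[0,t_n]}|\lesssim h^{2s-1}.\tag{3.1}$$

**Existence.** With $e=X-x$, the scheme reads
$$\mathcal A_he=\mathcal N(e)-\delta,\qquad\mathcal N(e)=g(t,x+e)-g(t,x)-Be.$$
By (2.9),
$$\|\mathcal N(e)-\mathcal N(e')\|_{c,\infty}\lesssim(\|e\|_{d,\infty}+\|e'\|_{d,\infty})\|e-e'\|_{d,\infty}.$$
After decreasing $\varepsilon_0$, the map $e\mapsto\mathcal A_h^{-1}(\mathcal N(e)-\delta)$ is a contraction of the ball of radius $\varepsilon_0$ for small $h$. Its fixed point satisfies $\|e\|_{d,\infty}\lesssim h^r$. With $Y=-\mathcal A_h^{-1}\delta$,
$$\|e-Y\|_{d,\infty}\lesssim\|\mathcal N(e)\|_{c,\infty}\lesssim h^{2r}.\tag{3.2}$$

**The linear error.** For $0\le m\le\nu-1$, put
$$\epsilon_m=\max_{j:\,d_j\ge m}\|D^{d_j-m}Y_j\|_\infty.$$
Then $\epsilon_0\lesssim h^r$, and $\epsilon_m\lesssim\epsilon_{m-1}$ by (2.5).

Let $1\le m\le d_j$. Apply Proposition 2.4 with $a=0$ to $\ell(y)=y_j^{(d_j-m)}(t_n)$, which has depth $m$. The smooth part of $\langle\xi_h,\delta\rangle$ is bounded by (3.1). Its impulse terms involve $D^k\delta_i$ with $i$ differential and $k\le\nu-2-m$, so they are $O(h^{r+m})$. Hence
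$$|D^{d_j-m}Y_j(t_n)|\lesssim h^{2s-1}+h^{s+r}+\big[h^{r+m}+h\epsilon_{m-1}\big],\tag{3.3}$$
where the bracket is absent if $m=\nu-1$.

By (2.5), passing from mesh points to all grid points adds $O(h\epsilon_{m-1})$. Since $m\le s$, induction gives
$$\epsilon_m\lesssim h^{\min(r+m,\,2s-1)}.$$
Take $m=d_j$, and use (3.3) directly when $d_j=\nu-1$. We have $s+r\ge2r+1$ for $\nu\ge3$, and $s+r=2s$ for $\nu=2$. Together with (3.2), this proves the theorem for $\rho=2r$.

**The affine case.** It suffices to improve (3.2) to $O(h^{2r+1})$. If $s=1$, every asserted order equals 1, so assume $s\ge2$. The bounds above give $D^le_j=O(h^{r+1})$ for $l<d_j$.

Write $\mathcal N_i(e)=\sum\psi_{ijj'}e_je_{j'}$ by Taylor's formula. The seminorms $|\psi_{ijj'}|_{c_i,n}$ are bounded, and no term has $d_j=d_{j'}=0$. By Proposition 2.2(a), up to $O(h^{2r+1})$ the quantity $D^{c_i}\mathcal N_i$ is a sum of bounded multiples of
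$$D^le_j\,D^{l'}e_{j'},\qquad l+l'\le c_i\le\min(d_j,d_{j'}).$$
In each term $l<d_j$ or $l'<d_{j'}$, so each is $O(h^{2r+1})$. ∎

**Remark 3.1.** The theorem assumes a consistent initial value and exact solution of the stage equations. By (2.10), a residual in equation $i$ is amplified by at most a constant times $h^{-c_i}$.

### 3.2. Adjoint Sensitivity Analysis

Let $J=C(q(T))+\int_0^TL(t,x)\,dt$ be a smooth cost of depth $m$, and put
$$J_h(X)=C(Q(T))+\langle L(t,X),1\rangle.$$
If $\rho=2r+1$ is used, we require $L$ to be affine in the variables with $d_j=0$ as well. The discrete adjoint $\Xi=(P,\Lambda)$ is the unique grid function with
$$\langle\Xi,\mathcal A_h(X)Y\rangle=J_h'(X)Y\quad\text{for all causal }Y.\tag{3.4}$$
Let $a_{\sigma\sigma'}$ be the Radau IIA coefficients, and evaluate the derivatives of $H$ at $(t_{n\sigma},X,\Xi)$. Substituting (2.5) into (3.4) gives $p_N=\nabla C(Q(T))$ and
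$$p_{n-1}=p_n+h_n\sum_\sigma b_\sigma\nabla_qH_{n\sigma},\qquad P_{n\sigma}=p_n+h_n\sum_{\sigma'}\frac{b_{\sigma'}a_{\sigma'\sigma}}{b_\sigma}\nabla_qH_{n\sigma'},\qquad\nabla_uH_{n\sigma}=0.$$
Together with (2.4), this is the presymplectic integrator of [19], with no hidden constraints added. Let $\xi$ and $\xi_h$ correspond to $\ell=J'(x)$ and $\tau=T$.

**Theorem 3.2.** *Assume the hypotheses of Theorem 3.1.*

*(a) Let $x(t,\theta)$ be a smooth family of solutions with $x(\cdot,0)=x$. At $\theta=0$,*
$$\frac{dJ_h}{d\theta}=p_0\cdot\partial_\theta q(0),\qquad|J_h-J|+\Big|\frac{dJ_h}{d\theta}-\frac{dJ}{d\theta}\Big|\lesssim h^{\omega(m)}.$$

*(b) Every causal $G$ satisfies $|\langle\Xi-\xi_h,G\rangle|\lesssim h\|G\|_{c,1}$. The factor $h$ improves to $h^r$ if $m=\nu-1$, or if $G$ vanishes on the last $K$ steps. In particular,*
$$|\Xi_i-\xi_i|\lesssim h^{r-c_i}\quad\text{on steps }n\le N-K.$$

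*Proof.* (a) Since $\mathcal A_h(X)$ is invertible, $X$ depends smoothly on $\theta$. Put $q_0'=\partial_\theta q(0)$. The function $Y=\partial_\theta X-(q_0',0)$, extended causally, satisfies $\mathcal A_h(X)Y=g_qq_0'$. By (3.4),
$$\frac{dJ_h}{d\theta}=\big(\nabla C+\langle\nabla_qH,1\rangle\big)\cdot q_0'=p_0\cdot q_0'.$$
This is the discrete adjoint-variational conservation law of [19].

Adjoin the equation $\dot q_{\rm new}=L$ with offset $m-1$, giving $q_{\rm new}$ the offset $m$. Then adjoin the variational equations of the enlarged system, with copies of its offsets. The new matrix in (S2) is block triangular with invertible diagonal blocks. Conditions (S1) and (S3), and the affine property, are preserved.

The Radau IIA solution of this system consists of the original solution, the quadrature of $L$, and their $\theta$-derivatives. Both $J$ and $dJ/d\theta$ are smooth functions of final values with offsets at least $m$. Since $\omega$ is nondecreasing, Theorem 3.1 gives the estimate.

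(b) Let $Y=\mathcal A_h(X)^{-1}G$, so that $\|Y\|_{d,1}\lesssim\|G\|_{c,1}$. Then
$$\langle\Xi-\xi_h,G\rangle=\big[J_h'(X)Y-\ell_h(Y)\big]+\big[\ell_h(Y)-\langle\xi_h,\mathcal A_hY\rangle\big]+\langle\xi_h,(\mathcal A_h-\mathcal A_h(X))Y\rangle.$$
The first and third terms are $O(h^r\|Y\|_{d,1})$ by Theorem 3.1 and (2.9). By Proposition 2.4 with $a=0$ and (2.8), the second is $O(h\|Y\|_{d,1})$. It is $O(h^s\|Y\|_{d,1})$ if $m=\nu-1$.

Now let $G$ vanish on the last $K$ steps. By Proposition 2.4 with $a=r-1$, it suffices to show that
$$|Y_j|_{d_j+r-2,N}\lesssim\|Y\|_{d,1}.\tag{3.5}$$
For $r=1$ this is (2.8). Otherwise let $0\le k\le r-2$. We have $|X_j-x_j|_{d_j+k,n}\lesssim h^{r-k}$ and $c_i+k\le s$. By Proposition 2.2(b), row $i$ of $g_x(t,X)$ has bounded seminorm $|\cdot|_{c_i+k,n}$. Applying $D^{c_i+k}$ to equation $i$ and using (2.7) gives
$$D^{c_i+k}G_i=\sum_jS_{ij}(t,X)\,D^{d_j+k}Y_j+O\Big(\sum_j|Y_j|_{d_j+k-1,n}\Big).$$
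The left side vanishes near $T$, and $S(t,X)$ has a bounded inverse. Induction on $k$, starting from (2.8), proves (3.5). Each induction step enlarges the window by a bounded number of steps, which determines $K$.

For the pointwise bound, take $G$ supported at one grid point in component $i$, with $\|G\|_1=1$. Then $\|G\|_{c,1}\lesssim h^{-c_i}$. ∎

**Remark 3.2.** Parameters in $g$ are covered by adjoining $\dot\theta=0$, with offset $\nu-2$ for the equation and $\nu-1$ for the variable.

#### 3.2.1. Sharpness

**Example 3.1.** Take a uniform mesh, any $\nu\ge2$ and any $s\ge2$, allowing $r\le0$. Put $\psi=t^{s+1}/(s+1)!$ and $q_\nu=u$, and consider
$$\dot q_k=q_{k+1}\ \ (k<\nu),\qquad0=q_1-\psi,\qquad\dot v_k=v_{k+1}\ \ (k<\nu-1),\qquad\dot v_{\nu-1}=\tfrac12\big(u-\psi^{(\nu-1)}\big)^2.$$
This is a Hessenberg system of index $\nu$ with solution $q_k=\psi^{(k-1)}$, $v=0$.

On every step, $\delta=D\psi-\psi'$ equals $h^s\chi$, where
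$$\chi_\sigma=-\frac{\varpi'(\zeta_\sigma)}{(s+1)!},\qquad\varpi(\zeta)=\zeta\prod_\sigma(\zeta-\zeta_\sigma).$$
The vector $\chi$ is nonzero. It has quadrature mean zero because $s\le2s-2$. Since $D$ is exact on the derivatives of $\psi$, we have $Q_k-q_k=D^{k-2}\delta$ for $2\le k\le\nu$.

Let $D_\circ$ be $D$ acting on periodic grid functions with $h=1$. Its kernel consists of the constants, and its range consists of the vectors with mean zero. Thus $D_\circ$ and its adjoint $D_\circ^*$ both act bijectively on the vectors with mean zero. On steps $n\ge\nu$,
$$Q_k-q_k=h^{r+\nu-k}D_\circ^{k-2}\chi\ne0.$$
Integrating $\frac12(U-u)^2$ gives
$$V_k(T)=h^{2r}\Big(\frac{M\,T^{\nu-k}}{(\nu-k)!}+O(h)\Big),\qquad M=\tfrac12\sum_\sigma b_\sigma(D_\circ^{\nu-2}\chi)_\sigma^2>0.$$
So both exponents $r+d_j$ and $2r$ are attained. If $s\le\nu-2$, even $V_1(T)$ fails to converge. For $s=1$ the same formula for $Q_k-q_k$ gives $|U-u|=h^r/2$ on the first step, so $s\ge\nu-1$ is necessary there too.

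Now let $s\ge\nu-1$ and $J=v_1(T)$. The exact adjoint variables of the $q$-equations and of the constraint vanish. The discrete adjoint variable $P^v$ of the last $v$-equation is $(T-t)^{\nu-2}/(\nu-2)!+O(h)$. By (3.4), the discrete adjoint variable of the $q$-equation or constraint with offset $c$ is, away from the endpoints,
$$-(D^*)^c\big[P^v(U-u)\big]=-h^{r-c}\big(P^v\,(D_\circ^*)^cD_\circ^{\nu-2}\chi+O(h)\big).$$
Hence the order $r-c_i$ is sharp. For $\nu-1\le s<2\nu-3$, the multiplier $\Lambda$ diverges in the interior, although the gradient converges.

**Example 3.2.** Solvability cannot replace structural regularity. The system of Gear and Petzold [6],
$$y_1+\varkappa ty_2=\psi(t),\qquad\dot y_1+\varkappa t\dot y_2+(1+\varkappa)y_2=0,$$
has a unique solution, with $y_2=-\psi'$. On one step, the homogeneous stage equations reduce to $(1+\varkappa-\varkappa[D,t])Y_2=0$. The $s\times s$ commutator $[D,t]$ has trace zero. It is the identity on polynomials of degree less than $s$ that vanish at the left endpoint. Its remaining eigenvalue is therefore $1-s$. For $\varkappa=-1/s$, the stage equations are singular for every $h$.

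### 3.3. Optimal Control of DAE Systems

Let $g$ and $L$ depend smoothly on a control $w$ with values in a closed convex set $\mathcal W$. We minimize
$$J(x,w)=C(q(T))+\int_0^TL(t,x,w)\,dt\quad\text{subject to}\quad E\dot x=g(t,x,w),\quad q(0)=q_0.$$
Assume that $g_i$ is independent of $w$ when $c_i>0$, so that the state involves no derivatives of the control. Forces in a constrained mechanical system enter in this way.

Let $(x,w_*)$ be a feasible pair along which (S1)–(S3) hold, with $w_*$ Lipschitz and $x_j\in W^{d_j+1,\infty}$. By (2.1) and the implicit function theorem, each $w$ near $w_*$ in $L^\infty$ determines a unique nearby state in $x+\mathcal Y^\infty$. Let $\mathcal J(w)$ be its cost. We impose the usual optimality and coercivity conditions.

- **(O1)** $\mathcal J'(w_*)(w-w_*)\ge0$ for all bounded admissible $w$.
- **(O2)** For some $\alpha_0>0$, $\mathcal J''(w_*)(v,v)\ge\alpha_0\|v\|_{L^2}^2$ for all $v\in L^\infty$.

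Direct transcription minimizes $C(Q(T))+\langle L(t,X,W),1\rangle$ subject to
$$E\,DX=g(t,X,W),\qquad Q(0)=q_0,\qquad W(t_{n\sigma})\in\mathcal W.$$

**Theorem 3.3.** *Let $s\ge\nu-1$. For small $h$, the transcribed problem has a strict local minimizer $(X^h,W^h)$ with*
$$\|W^h-w_*\|_2+\|X^h-x\|_{d,2}\lesssim h^\vartheta.$$
*Here $\vartheta=1$ in general. If $x$ and $w_*$ are smooth, one may take $\vartheta=\min(r,3/2)$. If in addition the cost has depth $\nu-1$, one may take $\vartheta=r$.*

*The differential variables converge uniformly with order $\vartheta$. The multipliers $\Xi^h$ satisfy*
$$|\langle\Xi^h,G\rangle-\langle\pi,D^cG\rangle|\lesssim h\|G\|_{c,2}$$
*for causal $G$, where $\pi$ represents $D_xJ(x,w_*)$ as in (2.2).*

*Proof.* See Appendix B. ∎

**Remark 3.3.** For an index 3 mechanical system, depth $\nu-1$ allows a terminal cost on positions and a running cost on positions, velocities and controls. Smooth optimal controls then converge with order $s-1$. We do not claim that the rates in Theorem 3.3 are sharp.

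## 4. Conclusion and Future Research Directions

For structurally regular DAEs, the Radau IIA method and its presymplectic adjoint converge without index reduction once the number of stages is large enough. The reason is (2.12): discretization and reduction, which commute exactly at index 1, commute up to $O(h)$ at every index. The adjoint system then supplies the higher orders.

Several questions remain. Our estimates use quasi-uniform meshes and a fixed number of stages, and it would be useful to remove these restrictions. Inequality constraints on the state are not covered, since their activation changes the offsets during the evolution. Finally, the limit $3/2$ in Theorem 3.3 arises in our proof only from the last few steps, so a modified discrete cost might restore order $r$ for all costs.

## Appendix A. Proof of the Discrete Product Rule

**A discrete Taylor formula.** Fix $1\le M\le s$ and a bounded window of steps ending at step $n$. Let $t_*$ be its left endpoint, and put
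$$\Pi(t)=\sum_{l<M}D^lV(t_*)\frac{(t-t_*)^l}{l!},\qquad R=V-\Pi.$$
Since $D$ is exact on $\Pi$ and its derivatives, $D^lR(t_*)=0$ for $l<M$, and $D^MR=D^MV$. Repeated use of (2.5) gives, on the window,
$$|D^lR|\lesssim h^{M-l}|V|_{M,n}\qquad(0\le l\le M).\tag{A.1}$$
All derivatives of $\Pi$ are $O(|V|_{M,n})$ there.

**Proof of Proposition 2.2(a).** The case $k=0$ is trivial. Otherwise take $M=k+a$, and scale so that $|V|_{M,n},|V'|_{M,n}\le1$. Let $\mathcal B(V,V')$ be the symmetric bilinear expression to be estimated. Decomposing both arguments gives
$$\mathcal B(V,V')=\mathcal B(\Pi,\Pi')+\mathcal B(R,V')+\mathcal B(\Pi,R'),$$
where $\Pi'$ and $R'$ belong to $V'$. By (2.6) and the ordinary product rule, the first term is $O(h^{s+1-k})=O(h^{a+1})$.

On the window, $V'=V'(t_n)+O(h)$. Hence (A.1) gives
$$D^k(RV')=V'D^kR+O(h^{-k}\cdot h\cdot h^M)=V'D^kR+O(h^{a+1}).$$
For $l\ge1$, the terms $D^{k-l}R\,D^lV'$ are $O(h^{a+l})$. Thus $\mathcal B(R,V')=O(h^{a+1})$. The same argument applies to $\mathcal B(\Pi,R')$. ∎

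**Proof of Proposition 2.2(b).** For $k\ge1$, take $M=k$. Then $\psi(t,V)-\psi(t,\Pi)=O(h^k)$, so its discrete derivatives up to order $k$ are bounded. The function $\psi(t,\Pi(t))$ is smooth with bounded derivatives, so (2.6) applies to it. The case $k=0$ is immediate. ∎

## Appendix B. Proof of Convergence for Optimal Control

**The discrete reduced problem.** The proof of Proposition 2.3 uses only that row $i$ of $B$ lies in $W^{c_i+1,\infty}$ and that $|x_j|_{d_j,n}\lesssim1$. Both hold here, and $S$ and the $\Gamma_{ijl}$ are Lipschitz. The defect satisfies $\delta_i=O(h^{\min(s,d_i)})$. Since $\min(s,d_i)\ge c_i+1$ for differential $i$, we get $\|\delta\|_{c,\infty}\lesssim h$.

The control appears only in rows with $c_i=0$. The contraction argument of Theorem 3.1 therefore defines a smooth map $W\mapsto X(W)$ on a ball $\|W-w_*\|_\infty\le\varepsilon_1$, with $\varepsilon_1$ independent of $h$. By (2.10),
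$$\|X(w_*)-x\|_{d,\infty}\lesssim h,\qquad\|X(W)-X(W')\|_{d,\gamma}\lesssim\|W-W'\|_\gamma.\tag{B.1}$$
In the smooth case, the first bound is $O(h^r)$.

Let $\mathcal J_h(W)=J_h(X(W),W)$, and let $\Xi(W)$ be given by (3.4). For a direction $V$, let $Y$ solve $\mathcal A_h(X,W)Y=g_wV$. Then
$$\nabla\mathcal J_h=\nabla_wL+g_w^T\Xi,\qquad\mathcal J_h''(V,V)=J_h''(Y,V)^2+\langle\Xi,g''(Y,V)^2\rangle,$$
where second derivatives are taken in $(x,w)$. By (2.10) and (2.7),
$$\|Y\|_{d,2}\lesssim\|V\|_2,\qquad|\langle\Xi,G\rangle|\lesssim\|G\|_{c,1},\qquad\|g''(Y,V)^2\|_{c,1}\lesssim\|V\|_2^2.$$
Estimate (2.11) also holds for higher derivatives of $g_i$. With (2.10) and (B.1), it shows that $Y$, $\Xi$ and the coefficients are Lipschitz functions of $W\in L^\infty$ in the norms just used. Consequently,
$$|(\mathcal J_h''(W)-\mathcal J_h''(w_*))(V,V)|\lesssim\|W-w_*\|_\infty\|V\|_2^2.\tag{B.2}$$

**Comparison with the continuous problem.** For Lipschitz $\psi$ and causal $V$, estimates on each step give
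$$\|\widehat{\psi V}-\psi\widehat V\|_{L^\gamma}+\Big\|\widehat{D^{-1}V}-\int_0^t\widehat V\Big\|_{L^\gamma}\lesssim h\|V\|_\gamma.\tag{B.3}$$
Let $\mathcal A_h(X(w_*),w_*)Y=G$, and let $y\in\mathcal Y^\gamma$ solve $\partial^c\mathcal Ay=\widehat{D^cG}$. We claim that
$$\sum_j\sum_{l\le d_j}\|\widehat{D^lY_j}-y_j^{(l)}\|_{L^\gamma}+|Y_q(T)-y_q(T)|\lesssim h\|G\|_{c,\gamma}.\tag{B.4}$$
Define $\bar y\in\mathcal Y^\gamma$ by $\partial^d\bar y=\widehat{D^dY}$. By (B.3) and (2.5), estimate (B.4) holds with $\bar y$ in place of $y$. Comparing (2.12) with (2.1), and using (2.9) and (B.1), gives
$$\|\partial^c\mathcal A\bar y-\widehat{D^cG}\|_{L^\gamma}\lesssim h\|G\|_{c,\gamma}.$$
Since $\partial^c\mathcal A$ is an isomorphism, the claim follows.

The Volterra equation in Proposition 2.1 now has Lipschitz data, so $\pi$ is Lipschitz and the first equality in (2.2) still holds. Combining it with (3.4) and (B.4) for $\gamma=1$ yields
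$$\langle\Xi(w_*),G\rangle=\langle\pi,D^cG\rangle+O(h\|G\|_{c,1}).\tag{B.5}$$

**The gradient.** The continuous gradient is the Lipschitz function $\nabla\mathcal J=\nabla_wL+g_w^T\pi$. By (B.5), $\nabla\mathcal J_h(w_*)-\nabla\mathcal J=O(h)$ at every grid point.

In the smooth case, $\xi_i=\pi_i$ in the rows with $c_i=0$, and these rows carry no impulses. Theorem 3.2(b) improves the gradient error to $O(h^r)$ outside the last $K$ steps, and on all steps if the depth is $\nu-1$. The last $K$ steps have total length $O(h)$, so in all cases
$$\|\nabla\mathcal J_h(w_*)-\nabla\mathcal J\|_2\lesssim h^\vartheta.$$
By (O1) and continuity, $\nabla\mathcal J(t)\cdot(w-w_*(t))\ge0$ for all $t$ and all $w\in\mathcal W$. Hence every admissible $W$ satisfies
$$-\langle\nabla\mathcal J_h(w_*),W-w_*\rangle\lesssim h^\vartheta\|W-w_*\|_2.\tag{B.6}$$

**The Hessian.** Put $v=\widehat V$, and let $y\in\mathcal Y^2$ solve $\mathcal Ay=g_wv$. Then
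$$\mathcal J''(w_*)(v,v)=J''(y,v)^2+\int_0^T\pi\cdot\partial^c\big[g''(y,v)^2\big]\,dt.$$
By (B.3) and (B.4), $Y$ and $y$ differ by $O(h\|V\|_2)$ in the sense of (B.4).

Apply (B.5), (B.1), Proposition 2.2(a) and (2.6) to the formula for $\mathcal J_h''(w_*)(V,V)$. Up to $O(h\|V\|_2^2)$, it becomes $C''(Y_q(T),Y_q(T))$ plus a finite sum of terms $\langle\psi F,F'\rangle$. Each $\psi$ is Lipschitz, and $F,F'$ are components of $V$ or derivatives $D^lY_j$ with $l\le d_j$. The ordinary product rule gives the corresponding sum for $\mathcal J''$, with the same coefficients. Exactness of the quadrature and (B.3) give
$$\langle\psi F,F'\rangle=\int_0^T\psi\,\widehat F\,\widehat{F'}\,dt+O(h\|F\|_2\|F'\|_2).$$
It follows that
$$\mathcal J_h''(w_*)(V,V)=\mathcal J''(w_*)(\widehat V,\widehat V)+O(h\|V\|_2^2).$$
By (O2) and (B.2), after decreasing $\varepsilon_1$ we have $\mathcal J_h''(W)(V,V)\ge\frac12\alpha_0\|V\|_2^2$ throughout the ball, for small $h$.

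**The minimizer.** The admissible part of the ball is compact and convex, so $\mathcal J_h$ has a unique minimizer $W^h$ there. Its variational inequality and (B.6) give
$$\tfrac12\alpha_0\|W^h-w_*\|_2^2\le\langle\nabla\mathcal J_h(W^h)-\nabla\mathcal J_h(w_*),W^h-w_*\rangle\lesssim h^\vartheta\|W^h-w_*\|_2.$$
Thus $\|W^h-w_*\|_2\lesssim h^\vartheta$, and $\|W^h-w_*\|_\infty\lesssim h^{\vartheta-1/2}\to0$. For small $h$ the restriction to the ball is inactive. Since the state is locally unique, $(X(W^h),W^h)$ is a strict local minimizer of the transcribed problem. The state estimates follow from (B.1) and (2.8).

Finally, subtract the equations (3.4) at $W^h$ and at $w_*$. Using (2.10), (2.11) and the Cauchy–Schwarz inequality gives
$$|\langle\Xi(W^h)-\Xi(w_*),G\rangle|\lesssim h^\vartheta\|G\|_{c,2}.$$
Together with (B.5), this proves the estimate for $\Xi^h=\Xi(W^h)$. ∎
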